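\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{{\em Proof.}\ }
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Exact growth order and forefront of branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact growth order of the population outside an expanding ball, up to the forefront, for a branching Brownian motion in Euclidean space. The branching rate is a Kato class measure which may vanish arbitrarily slowly at infinity. Under an integral condition that restricts only large litters far from the origin, we prove a law of large numbers, a Poisson limit theorem and an integral test. They give the limiting distribution and the almost sure fluctuations of the maximal displacement. The condition is optimal for the normalization by the ground state. The spread rate and the limiting distribution of the first passage times are obtained without it.
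\end{abstract}

\section{Introduction}

This paper concerns the number of particles of a branching Brownian motion which lie outside a large ball. We first find its exponential growth rate and the limit law of the passage times, with no assumption on how fast the branching rate decays. We then find its exact order, up to and including the forefront. We finally apply the results to models with long range branching rates.
\medskip

Let Brownian particles in $\R^d$ split at a rate given by a measure $\mu$, with mean offspring number $Q(x)$ at site $x$, and put $\nu=(Q-1)\mu$. Suppose that $-\Delta/2-\nu$ has a principal eigenvalue $\lambda=-\kappa^2/2<0$ with ground state $h$. Let $M_\infty$ be the limit of the associated additive martingale. We write $Z_t^R$ for the number of particles in $\{|y|\ge R\}$ at time $t$, and $L_t$ for the maximal norm of the particles.

Extending work of Erickson \cite{E84} and of Bocharov and Harris \cite{BH14}, Shiozawa \cite[Theorem 2.8]{S18} proved that $Z_t^{\delta t}$ vanishes eventually if $\delta>\kappa/2$, and that
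\begin{equation}\label{eq-first}
\lim_{t\to\infty}\frac1t\log Z_t^{\delta t}=-\lambda-\kappa\delta\qquad(0\le\delta<\kappa/2)
\end{equation}
almost surely on $\{M_\infty>0\}$. He assumed that $\nu$ decays faster than every exponential. In \cite{S19} he allowed particles to die, under the same decay condition. For compactly supported $\mu$, $d\ge3$ and no deaths, he also bounded $Z_t^{\kappa t/2}$ almost surely between $t^{(d-2)/2}$ and $t^{(d+3)/2}$ up to logarithms, and left the exact order open.

Finer results are known for narrower classes of models. For $d=1$, the limit law of the maximal displacement is due to Lalley and Sellke \cite{LS88} for integrable continuous rates, and to Bocharov and Harris \cite{BH16} for a point catalyst. Nishimori and Shiozawa \cite{NS22} obtained it in all dimensions. Poisson limits at the forefront were proved by Bocharov \cite{B20}, Nishimori \cite{N21}, and Hebbar and Koralov \cite{HK26}. Laws of large numbers behind the forefront appear in Koralov and Molchanov \cite{KM13} and in \cite{HK26,N21}. For $d\ge2$, all these theorems require a compactly supported branching rate and an offspring distribution with a second moment. Bocharov \cite{B20f} found the almost sure fluctuations of the rightmost particle for a point catalyst on the line.

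We assume only that the branching intensity is a Kato class measure vanishing at infinity and that $\lambda<0$. Our results are as follows.
\begin{itemize}
\item The relation \eqref{eq-first} holds on the whole event of local survival, even when $M_\infty\equiv0$. The centered first passage times converge in distribution (Theorem \ref{thm-general}).
\item Under the integral condition \eqref{eq-H}, there are a deterministic function $N(t,R)$ and a random variable $W$ such that $Z_t^R/N(t,R)\to W$ when $N(t,R)\to\infty$. At the forefront the particles are asymptotically Poisson. A curve $R(t)$ is reached at arbitrarily large times exactly when $\int^\infty N(t,R(t))\dd t=\infty$ (Theorem \ref{thm-main}). If $M_\infty\not\equiv0$, then
$$W=M_\infty,\qquad N(t,R)=e^{-\lambda t}\int_{|y|\ge R}h(y)\dd y.$$
\item For this normalization, \eqref{eq-H} cannot be weakened (Proposition \ref{prop-optimal}).
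\end{itemize}
Condition \eqref{eq-H} holds in the setting of \cite{S18} and in those of the limit theorems just quoted. Under the hypotheses of \cite{S18}, we obtain the almost sure order of $Z_t^{\delta t}$ together with its constant, including the critical case left open in \cite{S19} (Corollary \ref{cor-exact}). For slowly decaying rates, the second order term of $L_t$ can be a power of $t$ (Example \ref{ex-power}).
\medskip

The proofs in \cite{HK26,N21,NS22} combine moment calculations with sharp kernel estimates for compactly supported potentials. Neither tool is available here. We instead classify the particles by the last integer time at which their ancestors were in a fixed large ball. The population in this ball obeys a law of large numbers, and it compensates the distant population in an exponential martingale. The decomposition is related to Nerman's counting by characteristics \cite{Ne81}, to the renewal arguments of Carmona and Hu \cite{CH14}, and to the Poisson comparison in \cite{LS88}. We construct $W$ by the method of Seneta \cite{Se68} and Heyde \cite{H70}, which Hering \cite{He78} applied to branching diffusions, and by a truncation in the style of Asmussen and Hering \cite{AH76}.
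\medskip

Section \ref{sect-results} contains the setting, the results and the examples. Section \ref{sect-proofs} contains the proofs, except for the counterexample, which is in Appendix \ref{appendix}. We write $c$ and $C$ for positive constants whose values may change, and $\la f,g\ra=\int fg\dd y$. The notation $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries and results}\label{sect-results}

\subsection{Kato class measures and Feynman-Kac semigroups}

Let $B_t$ be the Brownian motion on $\R^d$, with expectation $E_x$, transition density $p_t(x,y)$ and resolvent density $G_\alpha(x,y)$. For a positive Radon measure $\sigma$, set $\|\sigma\|=\sup_x\int G_1(x,y)\,\sigma({\rm d}y)$. The Kato class ${\cal K}$ consists of those $\sigma$ for which $\sup_x\int G_\alpha(x,y)\,\sigma({\rm d}y)\to0$ as $\alpha\to\infty$. We write $\sigma\in{\cal K}_\infty(1)$ if in addition $\|\one_{\{|y|\ge r\}}\sigma\|\to0$ as $r\to\infty$. This class contains every measure with a bounded density tending to zero at infinity. For $\sigma\in{\cal K}$, the associated additive functional $A^\sigma$ satisfies $\sup_xE_x[A_t^\sigma]\to0$ as $t\to0$.

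We use the following facts from \cite{ABM91,CS07,T08}, which are collected in \cite[Subsection 2.1]{NS22}. If $\sigma\in{\cal K}-{\cal K}$, then $p_t^\sigma f(x)=E_x[e^{A_t^\sigma}f(B_t)]$ has a symmetric, jointly continuous kernel. On bounded time intervals,
\begin{equation}\label{eq-gauss}
c(t)e^{-|x-y|^2/t}\le p_t^\sigma(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}
\end{equation}
with $c(t)>0$. The lower bound follows from the upper one, because $p_t^2\le p_t^\sigma p_t^{-\sigma}$ by the Schwarz inequality. Suppose that $\sigma\in{\cal K}_\infty(1)-{\cal K}_\infty(1)$ and that the bottom $\lambda$ of the spectrum of $-\Delta/2-\sigma$ is negative. Then $\lambda$ is an isolated eigenvalue with a bounded, continuous and strictly positive eigenfunction $h$, normalized by $\la h,h\ra=1$, and
\begin{equation}\label{eq-gap}
\|e^{\lambda t}p_t^\sigma f-\la h,f\ra h\|_\infty\le Ce^{-ct}\|f\|_{L^2}\qquad(t\ge1).
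\end{equation}

\subsection{Branching Brownian motions}

Let $\mu\in{\cal K}$. Given its Brownian path, a particle lives beyond time $t$ with probability $e^{-A_t^\mu}$. If its life ends at $x$, it splits into $n\ge0$ particles with probability $p_n(x)$, and these evolve independently in the same manner. Thus a death counts as a splitting. Replacing $\mu$ by $(1-p_1)\mu$ and renormalizing, we may assume that $p_1\equiv0$. Put
$$Q=\sum_nnp_n,\qquad\nu=(Q-1)\mu,\qquad\rho=(Q+1)\mu.$$
Let $\lambda$ and $h$ be associated with $\nu$. Our standing assumption is
\begin{equation}\label{eq-A}
\rho\in{\cal K}_\infty(1)\quad\text{and}\quad\lambda<0.
\end{equation}
If $p_0\equiv0$, then $\nu\le\rho\le3\nu$, so the first condition just says that $\nu\in{\cal K}_\infty(1)$. We set $\kappa=\sqrt{-2\lambda}$ and $P_t=p_t^\nu$.

Let $\bP_x$ be the law of the process started from one particle at $x$, and $\{{\cal G}_t\}$ its filtration. The particles alive at time $t$ have positions $\bB_t^i$, $1\le i\le Z_t$. We write $Z_t(f)=\sum_if(\bB_t^i)$ and $I_R=\one_{\{|y|\ge R\}}$, and define
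$$Z_t^R=Z_t(I_R),\qquad L_t=\max_i|\bB_t^i|,\qquad\tau_R=\inf\{t\mid L_t\ge R\},$$
with $L_t=0$ after extinction. The event $S$ of {\it local survival} is that some compact set is occupied at arbitrarily large times. By recurrence, $\bP_x(S)=1$ if $d\le2$ and $p_0\equiv0$.

The many-to-one formula (see \cite[Lemma 3.3]{S08} and its proof) states that $\bE_x[Z_t(f)]=P_tf(x)$, and that the splittings into $n$ particles have space-time intensity
\begin{equation}\label{eq-split}
p_r^\nu(x,z)p_n(z)\,\mu({\rm d}z)\dd r.
\end{equation}
The martingale $M_t=e^{\lambda t}Z_t(h)$ has a limit $M_\infty$. We speak of the {\it nondegenerate case} if $\bP_x(M_\infty>0)>0$ for some $x$. Counting pairs of particles by \eqref{eq-split} gives
$$\bE_x[M_t^2]=e^{2\lambda t}P_t(h^2)(x)+\int_0^te^{2\lambda r}\int p_r^\nu(x,z)h(z)^2\sum_nn(n-1)p_n(z)\,\mu({\rm d}z)\dd r.$$
Since $P_r1\le Ce^{-\lambda r}$ (Lemma \ref{lem-h} below), we are in the nondegenerate case whenever
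\begin{equation}\label{eq-L2}
h^2\sum_nn(n-1)p_n\,\mu\le C\rho.
\end{equation}

\subsection{Results}

All statements hold for every $x\in\R^d$, and the deterministic normalizations do not depend on $x$. The first theorem requires nothing beyond \eqref{eq-A}.

\begin{thm}\label{thm-general}
\begin{enumerate}
\item[{\rm(i)}] There are constants $\gamma_k>0$ such that $W=\lim_{k\to\infty}Z_{k/\kappa^2}(h)/\gamma_k$ exists and is finite, and $\{W>0\}=S$, $\bP_x$-a.s. Moreover $\bP_x(S)>0$. In the nondegenerate case, $W=M_\infty$.
\item[{\rm(ii)}] If $\delta>\kappa/2$, then $Z_t^{\delta t}=0$ for all large $t$, $\bP_x$-a.s. If $0\le\delta<\kappa/2$, then \eqref{eq-first} holds $\bP_x$-a.s.\ on $S$. In particular, $L_t/t\to\kappa/2$ a.s.\ on $S$.
\item[{\rm(iii)}] There is a function $t(R)\sim2R/\kappa$ such that for all $u\in\R$,
$$\lim_{R\to\infty}\bP_x(\tau_R>t(R)+u)=\bE_x\left[\exp(-We^{-\lambda u})\right].$$
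\end{enumerate}
\end{thm}

We measure the intensity of large litters far from the origin by
$$\eta(r,\ell)=\Big\|\one_{\{|y|\ge r\}}\sum_{n\ge\ell}np_n\,\mu\Big\|.$$
By \eqref{eq-A}, $\eta(r,0)\to0$ as $r\to\infty$. Also $\eta(0,\ell)\to0$ as $\ell\to\infty$. Indeed, \eqref{eq-A} controls uniformly the parts of the defining integral where $|y|$ is large or $|x-y|$ is small, and dominated convergence applies to the rest. Our main condition is
\begin{equation}\label{eq-H}
\int_0^\infty\eta(r,e^r)\dd r<\infty.
\end{equation}

In \eqref{eq-N} below we construct positive functions $H_t$, with $H_t=e^{-\lambda t}h$ in the nondegenerate case. For large $t$, define $N(t,R)$ and $m(t)$ by
$$N(t,R)=\int_{|y|\ge R}H_t(y)\dd y,\qquad N(t,m(t))=1.$$
We will see that $m(t+u)-m(t)\to\kappa u/2$ and $N(t,m(t)+z)\to e^{-\kappa z}$ as $t\to\infty$.

\begin{thm}\label{thm-main}
Assume \eqref{eq-H}.
\begin{enumerate}
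\item[{\rm(i)}] Let $R(t)\ge0$ be nondecreasing. If $\int^\infty N(t,R(t))\dd t<\infty$, then $Z_t^{R(t)}=0$ for all large $t$, $\bP_x$-a.s. Otherwise $Z_t^{R(t)}\ge1$ for arbitrarily large $t$, $\bP_x$-a.s.\ on $S$.
\item[{\rm(ii)}] Let $z\in\R$, and let $f_t$ be Borel functions with $0\le f_t\le I_{m(t)+z}$. Then for every event $\Lambda$,
$$\lim_{t\to\infty}\bE_x\Big[\prod_i(1-f_t(\bB_t^i))-e^{-W\la H_t,f_t\ra};\Lambda\Big]=0.$$
\item[{\rm(iii)}] If $R(t)\ge0$ and $N(t,R(t))\to\infty$, then $Z_t^{R(t)}/N(t,R(t))\to W$ in probability.
\item[{\rm(iv)}] Let $b:[0,\infty)\to[1,\infty)$ be nondecreasing, with $b(t)\ge t^\beta$ for some $\beta>0$ and all large $t$. If
\begin{equation}\label{eq-b}
\eta(\log t,b(t))=O(t^{-p})\quad\text{for every $p>0$},
\end{equation}
then
$$\lim_{t\to\infty}\ \sup_{R\ge0:\ N(t,R)\ge b(t)^8}\left|\frac{Z_t^R}{N(t,R)}-W\right|=0,\quad\text{$\bP_x$-a.s.}$$
\end{enumerate}
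\end{thm}

Part (ii) says that, given $W$, the particles at the forefront are asymptotically a Poisson process with intensity $WH_t(y)\dd y$.

\begin{rem}\label{rem-cond}\rm
Condition \eqref{eq-H} holds with no further condition on the offspring if $\int_0^\infty\eta(r,0)\dd r<\infty$. It holds with no condition on the decay if $\sum_nn^2p_n\,\mu\in{\cal K}$, or if the offspring distributions are stochastically dominated by one law with a finite $n\log n$ moment.

Condition \eqref{eq-b} holds with $b(t)=(1+t)^\beta$, for every $\beta>0$, if $e^{a|y|}\rho\in{\cal K}$ for all $a$, as in \cite{S18}. The same is true, whatever the decay, if each moment of the offspring distribution is bounded in $x$. One bounded moment of order greater than one suffices for $b(t)=\exp(\log^2(1+t))$.
\end{rem}

\begin{cor}\label{cor-max}
Assume \eqref{eq-H}. The point process $\sum_i\delta_{|\bB_t^i|-m(t)}$ converges in distribution to a Poisson process with random intensity $W\kappa e^{-\kappa z}\dd z$, and
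$$\lim_{t\to\infty}\bP_x(L_t\le m(t)+z)=\bE_x\left[\exp(-We^{-\kappa z})\right].$$
Furthermore, $\bP_x$-a.s.\ on $S$,
\begin{gather}
\limsup_{t\to\infty}\frac{L_t-m(t)}{\log t}=\frac1\kappa,\qquad
\liminf_{t\to\infty}\frac{L_t-m(t)}{\log\log t}=-\frac1\kappa,\label{eq-fluct}\\
\limsup_{t\to\infty}\frac{N(t,L_t)}{\log t}=\frac1W.\label{eq-lower-class}
\end{gather}
\end{cor}

For a point catalyst, \eqref{eq-fluct} corresponds to \cite[Theorem 1.1]{B20f}, and \eqref{eq-lower-class} refines its second half.

\begin{cor}\label{cor-exact}
Assume, as in {\rm\cite[Theorem 2.8 (ii)]{S18}}, that $p_0\equiv0$, $\lambda<0$, $e^{a|y|}\nu\in{\cal K}_\infty(1)$ for all $a>0$, and $\bP_x(M_\infty>0)>0$. Let $0<\delta<\kappa/2$, or let $\delta=\kappa/2$ and $d\ge2$. Then
$$\lim_{t\to\infty}\frac{Z_t^{\delta t}}{(\delta t)^{(d-1)/2}e^{(-\lambda-\kappa\delta)t}}=c_*M_\infty,\quad\text{$\bP_x$-a.s.},$$
where $c_*=\kappa^{-2}(\kappa/2\pi)^{(d-1)/2}\int_{\R^d}\int_{|\theta|=1}e^{\kappa\theta\cdot z}\dd\theta\,h(z)\,\nu({\rm d}z)$.
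\end{cor}

\pf We have $h(y)=\int G_{-\lambda}(y,z)h(z)\,\nu({\rm d}z)$. Moreover $G_{-\lambda}(y,z)\sim\kappa^{-1}(\kappa/2\pi r)^{(d-1)/2}e^{-\kappa r}$ as $r=|y-z|\to\infty$ (\cite[(2.1)]{S18}). Hence $\la I_R,G_{-\lambda}(\cdot,z)\ra\le CR^{(d-1)/2}e^{-\kappa(R-|z|)}$ for $R\ge1$, and dominated convergence gives $\la I_R,h\ra\sim c_*R^{(d-1)/2}e^{-\kappa R}$. Now apply Theorem \ref{thm-main} (iv) with $b(t)=(1+t)^{1/20}$.\qed
\medskip

No weaker bound on $\eta(r,e^r)$ can replace \eqref{eq-H}.

\begin{prop}\label{prop-optimal}
Let $\eta_0:(0,\infty)\to(0,1]$ be nonincreasing with $\int_0^\infty\eta_0\dd r=\infty$. There is a nondegenerate model with $d=1$ and $p_0\equiv0$, satisfying \eqref{eq-A} and $\eta(r,e^r)\le\eta_0(r)$, for which $\liminf_{t\to\infty}\bP_0(L_t\ge m(t))=0$.
\end{prop}

We do not know whether, when \eqref{eq-H} fails, some other centering always makes $L_t$ converge in distribution. By Theorem \ref{thm-general} (iii), a suitable centering always exists for the passage times.

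\subsection{Examples}

We take $p_2\equiv1$. Then \eqref{eq-L2}, \eqref{eq-H} and \eqref{eq-b} hold, so Theorem \ref{thm-main} and Corollary \ref{cor-max} apply, with $W=M_\infty$, to every $\mu\in{\cal K}_\infty(1)$ with $\lambda<0$.

\begin{exam}\rm
Let $d\ge2$ and $\mu({\rm d}y)=a|y|^{-1}\dd y$ with $a>0$. Then $\kappa=2a/(d-1)$ and $h(y)=ce^{-\kappa|y|}$. Hence
$$m(t)=\frac\kappa2t+\frac{d-1}{\kappa}\log t+{\rm const}+o(1).$$
The logarithmic term is twice the one found in \cite{NS22} for compact support.
\end{exam}

\begin{exam}\label{ex-power}\rm
Let $d\ge1$ and $\mu({\rm d}y)=a|y|^{-\alpha}\dd y$ with $a>0$ and $0<\alpha<1$. Dilating a test function shows that $\lambda<0$. The ground state is radial, and $v=r^{(d-1)/2}h$ solves $v''=(\kappa^2-2ar^{-\alpha}+O(r^{-2}))v$. The Liouville-Green approximation \cite[Chapter 6]{O74} gives $v(r)\sim c\exp(-\int^r\sqrt{\kappa^2-2as^{-\alpha}}\dd s)$. By \eqref{eq-fluct},
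$$L_t-\frac\kappa2t\sim\frac{a}{\kappa^2(1-\alpha)}\Big(\frac{\kappa t}2\Big)^{1-\alpha},\quad\text{$\bP_x$-a.s.\ on $S$}.$$
\end{exam}

\section{Proofs of Theorems \ref{thm-general} and \ref{thm-main}}\label{sect-proofs}

By Brownian scaling we may assume that $\kappa=1$, so that $P_th=e^{t/2}h$. Scaling preserves \eqref{eq-H} and \eqref{eq-b}, because $\eta$ is nonincreasing in both variables. We write $P=P_1$, and $\Gamma f(x)=\int e^{-c|x-y|^2}f(y)\dd y$ with a constant $c$ that may change. For $0\le f\le1$, put
$$\Pi_t(f)=\prod_i(1-f(\bB_t^i)),\qquad V_tf(x)=1-\bE_x[\Pi_t(f)],\qquad V=V_1.$$
The operators $V_t$ form a monotone semigroup. We denote by $\Phi$ the standard normal distribution function. Condition \eqref{eq-H} is not assumed before Subsection \ref{subsect-main} unless stated.

\subsection{Growth rate of Feynman-Kac semigroups}

As $|x|\to\infty$, we have $E_x[A_s^\rho]\le e^s\int G_1(x,y)\,\rho({\rm d}y)\to0$, and the law of $|B_s|-|x|$ tends to the centered normal law with variance $s$. All exponential moments of $A_s^\rho$ and $|B_s-x|$ are bounded in $x$. Therefore
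\begin{equation}\label{eq-far}
e^{-a|x|}P_s(e^{a|\cdot|})(x)\to e^{a^2s/2},\qquad\sup_R\Big|P_sI_R(x)-\Phi\Big(\frac{|x|-R}{\sqrt s}\Big)\Big|\to0,
\end{equation}
locally uniformly in $a\in\R$ and $s>0$. Fix $\ve\in(0,10^{-3}]$. Choose a ball $D$ centered at the origin so large that the operator $Kf=\one_{D^c}Pf$ satisfies
\begin{equation}\label{eq-K}
K(e^{a|\cdot|})\le e^{a^2/2+\ve}e^{a|\cdot|}\qquad(|a|\le1).
\end{equation}
Iterating $h=h\one_D+e^{-1/2}Kh$, we obtain
\begin{equation}\label{eq-h}
h=\sum_{j\ge0}e^{-j/2}K^j(h\one_D).
\end{equation}
The next lemma is essentially known; compare \cite[Appendix A.1]{S19}.

\begin{lem}\label{lem-h}
We have $\log h(y)\sim-|y|$ as $|y|\to\infty$. Moreover, $\|e^{-j/2}P^jf-\la h,f\ra h\|_\infty\to0$ as $j\to\infty$, uniformly in $\|f\|_\infty\le1$.
\end{lem}

\pf For $0<a<1$, \eqref{eq-K} and \eqref{eq-h} with $\ve<(1-a^2)/2$ give $h\le Ce^{-a|\cdot|}$. For $a>1$ and $D$ large, $w=e^{-a|\cdot|}$ satisfies $w\le w\one_D+e^{-1/2}Kw$ by \eqref{eq-far}. Iterating and comparing with \eqref{eq-h} gives $w\le Ch$.

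Next, $P^jf=(P\one_{D^c})^jf+\sum_{i<j}P^{j-i}f_i$, where $f_i=\one_D(P\one_{D^c})^if$. By \eqref{eq-K}, the first term is $O(e^{\ve j})$ and $\|f_i\|_{L^2}\le Ce^{\ve i}$. Pairing with $h$ shows that $\la h,f\ra=\sum_ie^{-i/2}\la h,f_i\ra$. It remains to apply \eqref{eq-gap} to each $f_i$.\qed
\medskip

To compare $V_s$ with $P_s$, define
$$\|\sigma\|_y=\big\|e^{-|\cdot-y|^{3/2}}\sigma\big\|,\qquad\omega(y,u)=\Big\|\sum_nn(1\wedge nu)p_n\,\mu\Big\|_y,\qquad\mu_\ell=\sum_{n\ge\ell}np_n\,\mu.$$
Then
\begin{equation}\label{eq-omega}
\|\mu_\ell\|_y\le\eta(|y|/2,\ell)+Ce^{-(|y|/2)^{3/2}},\qquad\omega(y,\ell^{-2})\le\|\mu_\ell\|_y+C/\ell.
\end{equation}
The function $\omega$ is bounded, and $\omega(y,au)\le a\,\omega(y,u)$ for $a\ge1$. It tends to zero as $|y|\to\infty$ uniformly in $u$, and as $u\to0$ uniformly in $y$.

\begin{lem}\label{lem-step}
Let $s\in[1,2]$.
\begin{enumerate}
\item[{\rm(i)}] $\int_0^s\int p_r^\nu(x,z)p_{s-r}^\nu(z,y)e^{|z-y|}\,\sigma({\rm d}z)\dd r\le Ce^{-c|x-y|^2}\|\sigma\|_y$ for every measure $\sigma$.
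\item[{\rm(ii)}] If $\log\chi$ is $1$-Lipschitz and $0\le f\le1\wedge\chi$, then $0\le P_sf-V_sf\le C\Gamma(f\,\omega(\cdot,\chi))$.
\item[{\rm(iii)}] $\sup_x\bE_x[Z_s;Z_s>\ell]\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{lem}

\pf Splitting the time integral at $s/2$ and using \eqref{eq-gauss}, we get
$$\int_0^sp_r^\nu(x,z)p_{s-r}^\nu(z,y)\dd r\le Ce^{-c|x-z|^2-c|z-y|^2}(G_1(x,z)+G_1(y,z)).$$
This gives (i). For $a_i\in[0,1]$ we have $1-\prod_i(1-a_i)\ge\sum_ia_i\prod_{l\ne i}(1-a_l)$. Therefore
$$0\le P_sf(x)-V_sf(x)\le\bE_x\Big[\sum_if(\bB_s^i)\Big(1\wedge\sum_{l\ne i}\chi(\bB_s^l)\Big)\Big].$$
Group the indices $l$ by the splitting at which their lines leave that of $i$, and use the subadditivity of $1\wedge\cdot$. For a splitting into $n$ particles at $(r,z)$, the sum of $\chi$ over the group is independent of the subtree containing $i$. Its mean is $(n-1)P_{s-r}\chi(z)\le Cn\chi(z)$. By Jensen's inequality and \eqref{eq-split}, the expectation above is at most
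$$C\int_0^s\int p_r^\nu(x,z)P_{s-r}f(z)\sum_nn(1\wedge n\chi(z))p_n(z)\,\mu({\rm d}z)\dd r.$$
Since $\chi(z)\le e^{|z-y|}\chi(y)$, (ii) follows from (i). For constant $f=\chi=a$, (ii) reads $\bE_x[Z_s-a^{-1}(1-(1-a)^{Z_s})]\le C\sup_y\omega(y,a)$. The integrand is nonnegative, and exceeds $Z_s/2$ when $Z_s>2/a$. This proves (iii).\qed

\begin{lem}\label{lem-orbit}
There are functions $\phi_k:\R^d\to[0,1/2]$, $k\ge0$, with $V\phi_{k+1}=\phi_k$, such that $\gamma_k=1/\la h,\phi_k\ra$ satisfies $\gamma_{k+1}/\gamma_k\le e^{1/2}$ and $\gamma_{k+1}/\gamma_k\to e^{1/2}$, and $\gamma_k\phi_k\to h$ uniformly.
\end{lem}

\pf Using \eqref{eq-K} outside $D$ and \eqref{eq-gauss} on $D$, we get $\|P\phi\|_\infty\le e^\ve\|\phi\|_\infty+C_1\la h,\phi\ra$ for $\phi\ge0$. Choose $C_2\ge\|h\|_\infty$ with $e^\ve C_2+C_1\le e^{1/4}C_2$, and let ${\cal C}=\{\phi\mid0\le\phi\le C_2\la h,\phi\ra\}$. By Lemma \ref{lem-step}, $\|P\phi-V\phi\|_\infty=o(\|\phi\|_\infty)$ as $\|\phi\|_\infty\to0$. Hence there is $a_0>0$ such that $\phi\in{\cal C}$ and $0<\la h,\phi\ra\le a_0$ imply
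$$e^{1/4}\le\la h,V\phi\ra/\la h,\phi\ra\le e^{1/2},\qquad V\phi\in{\cal C},\qquad V\phi\le1/2.$$
For large $i$, iterate $V$ from $h/i$ until $\la h,\cdot\ra$ first exceeds $a_0$, and number the iterates backward as $\phi_0^i,\phi_1^i,\dots$

For $0\le f\le1$ we have $|V_sf(x)-E_x[f(B_s)]|\le\sup_yE_y[A_s^\mu]$. As $V=V_sV_{1-s}$, the range of $V$ is equicontinuous. Along a subsequence, $\phi_k^i$ therefore converges pointwise to some $\phi_k\in{\cal C}$ for each $k$. The limits satisfy $V\phi_{k+1}=\phi_k$ and $e^{1/4}\le\gamma_{k+1}/\gamma_k\le e^{1/2}$. Thus $\|\phi_k\|_\infty\to0$, and so $\gamma_{k+1}/\gamma_k\to e^{1/2}$. For fixed $j$ we have $\gamma_k\phi_k=e^{-j/2}P^j(\gamma_{k+j}\phi_{k+j})+o(1)$ uniformly, and Lemma \ref{lem-h} completes the proof.\qed
\medskip

If the nonincreasing sequence $e^{-k/2}\gamma_k$ has a positive limit, we replace $\gamma_k$ by $e^{k/2}$, $k\in{\mathbb Z}$. Otherwise we fix a large $k_0$ and put $\gamma_k=e^{(k-k_0)/2}\gamma_{k_0}$ for all integers $k<k_0$. In both cases $\gamma_k\phi_k$ converges uniformly to a positive multiple of $h$, and
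$$e^{1/2-\ve}\le\gamma_{k+1}/\gamma_k\le e^{1/2},\qquad\gamma_k\le Ce^{k/2}\qquad(k\in{\mathbb Z}).$$
In analogy with \eqref{eq-h}, we define
\begin{equation}\label{eq-N}
F_k=\sum_{j\ge0}\gamma_{k-j}K^j(h\one_D)=\gamma_kh\one_D+KF_{k-1},\qquad H_t=P_{t-[t]+1}F_{[t]-1}.
\end{equation}
If $\gamma_k=e^{k/2}$, then $H_t=e^{t/2}h$. In general, \eqref{eq-K} and \eqref{eq-h} give
\begin{equation}\label{eq-F}
\gamma_kh\le F_k\le Ce^{k/2}h,\qquad F_k\le C\gamma_ke^{-3|\cdot|/4},\qquad e^{1/2-\ve}\le F_{k+1}/F_k\le e^{1/2}.
\end{equation}
For a nonincreasing function $\varphi\ge0$ on $[0,\infty)$, put $|\varphi|_*=\varphi(0)+\int_0^\infty\varphi\dd r$.

\begin{lem}\label{lem-F}
\begin{enumerate}
\item[{\rm(i)}] $F_k(x)\le Ce^{C|x-y|}F_k(y)$. In particular, $\Gamma F_k\le CF_k$ and $H_t\asymp F_{[t]}$.
\item[{\rm(ii)}] $\sum_{j\ge0}K^j(F_{k-j}\varphi(|\cdot|))\le C|\varphi|_*F_k$.
\item[{\rm(iii)}] $F_{k+1}(y)/F_k(y)\to e^{1/2}$ as $k\to\infty$, uniformly in $|y|\le3k/4$.
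\end{enumerate}
\end{lem}

\pf We have $PF_k=F_{k+1}$ outside $D$, and $PF_k\asymp\gamma_k$ on $D$. Hence $PF_k\asymp F_k$. By \eqref{eq-gauss}, there is an integer $J$ such that $p_1^\nu(x,\cdot)\le Cp_J^\nu(y,\cdot)$ whenever $|x-y|\le1$. For such points $F_k(x)\le CP^JF_k(y)\le CF_k(y)$, which gives (i).

Consider the Markov chain that moves from $(k,y)$, $y\notin D$, to $(k-1,z)$ with density $p_1^\nu(y,z)F_{k-1}(z)/F_k(y)$. Stop it on entering $D$, after $\sigma$ steps. By \eqref{eq-K}, \eqref{eq-F} and Lemma \ref{lem-h},
\begin{equation}\label{eq-sigma}
{\rm Prob}(\sigma\ge j)=\frac{K^jF_{k-j}(y)}{F_k(y)}\le C\exp\Big\{-\Big(\frac7{32}-2\ve\Big)j+\Big(\frac14+\ve\Big)|y|\Big\}.
\end{equation}
So the mean of $\sigma$ is at most $C(1+|y|)$. By the strong Markov property, the mean number of visits to $\{|z|\le r\}$ is at most $C(1+r)$, from any starting point. The left side of (ii), divided by $F_k(y)$, is the mean of the sum of $\varphi(|\cdot|)$ along the chain. Integrating over the level sets of $\varphi$ gives (ii).

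Finally, $F_{k+1}(y)/F_k(y)$ is the mean of $\gamma_{k+1-\sigma}/\gamma_{k-\sigma}$. For $|y|\le3k/4$, \eqref{eq-sigma} shows that ${\rm Prob}(\sigma\ge0.9k)\to0$. This proves (iii).\qed
\medskip

By \eqref{eq-F} and Lemmas \ref{lem-h} and \ref{lem-F} (i), for $R,z\ge0$,
\begin{equation}\label{eq-rough}
\log N(t,R)=\frac t2-R+o(t+R)\quad(t\to\infty),\qquad N(t,R+z)\ge e^{-Cz}N(t,R).
\end{equation}

\begin{prop}\label{prop-N}
Uniformly in $0\le R\le2t/3$ and in bounded $u$ and $z$,
$$\frac{N(t+u,R)}{N(t,R)}\to e^{u/2}\quad(t\to\infty),\qquad\frac{N(t,R+z)}{N(t,R)}\to e^{-z}\quad(t,R\to\infty).$$
Moreover, for large $t$, $0\le R\le2t/3$ and $z\ge0$,
\begin{equation}\label{eq-tail}
N(t,R+z)\le Ce^{-z/2}N(t,R),\qquad N(t,R-z)\le Ce^{(1+\ve)z}N(t,R).
\end{equation}
\end{prop}

\pf Let $n_k(R)=\la F_k,I_R\ra$ and $R\le0.7k$. The functions $n_k$ also satisfy \eqref{eq-rough}, so the region $|y|>3k/4$ is negligible in $n_k(R)$. Lemma \ref{lem-F} (iii) then gives $n_{k+1}(R+z)\sim e^{1/2}n_k(R+z)$.

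Let $k,R\to\infty$. The functions $z\mapsto\log(n_k(R+z)/n_k(R))$ are uniformly Lipschitz. Along a subsequence, $n_k(R+z)/n_k(R)$ thus converges locally uniformly to a positive nonincreasing function $g$ with $g(0)=1$. We apply \eqref{eq-far}, and use \eqref{eq-gauss} where $R-|y|$ is large. This gives, uniformly in $s\in[1,2]$,
$$\frac{\la F_k,P_sI_{R+z}\ra}{n_k(R)}\to\int_\R g(z-\sqrt s\,v)\dd\Phi(v).$$
For $s=1$ the numerator is $n_{k+1}(R+z)$, so $e^{1/2}g(z)=\int g(z-v)\dd\Phi(v)$. By Deny's theorem \cite{D60}, every nonnegative continuous solution of this convolution equation is a mixture of its exponential solutions, which are $e^{z}$ and $e^{-z}$. Monotonicity forces $g(z)=e^{-z}$.

Consequently $\la P_sF_k,I_R\ra\sim e^{s/2}n_k(R)$. This also holds for bounded $R$, since $F_k/\gamma_k\to h$ in $L^1$ by dominated convergence in \eqref{eq-N}. The two limits follow, even for $R\le0.69t$. Iterating the second one gives \eqref{eq-tail}; for bounded radii and for radii above $0.69t$ we use \eqref{eq-rough}.\qed
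\medskip

In particular, $m(t)\sim t/2$, and $m(t+u)-m(t)\to u/2$ locally uniformly in $u$. Also
\begin{equation}\label{eq-m}
\log N(t,m(t)+z)=-z+o(1+|z|)\quad\text{uniformly in $|z|\le t/10$}.
\end{equation}
For small $t$ we put $m(t)=0$.

\subsection{Preliminary lemmas}

From now on, constants may depend on the starting point $x$. Given $t\ge2$, let $n=[t]$, $t_n=t$, and $t_k=k$ for $k<n$. Write $P_{(k)}=P_{t_{k+1}-t_k}$ and $V_{(k)}=V_{t_{k+1}-t_k}$. For $0\le f\le1$, define $g_n=u_n=f$, $g_0=u_0=0$ and
$$g_k=\one_{D^c}P_{(k)}g_{k+1},\qquad u_k=\one_{D^c}V_{(k)}u_{k+1}\qquad(1\le k<n).$$
Thus $g_k$ is the mean $f$-mass of those descendants whose lines are outside $D$ at times $k,\dots,n-1$, and $u_k\le g_k$. If $f\le I_R$, then \eqref{eq-K} gives
\begin{equation}\label{eq-g}
g_{n-j}(y)\le Ce^{(a^2/2+\ve)j-a(R-|y|)_+}\qquad(0\le a\le1).
\end{equation}
By the symmetry of $P$, for $\phi,\psi\ge0$,
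\begin{equation}\label{eq-dual}
\la\psi,K^j(\one_{D^c}\phi)\ra\le\la K^j\psi,\phi\ra.
\end{equation}
Combining this with Lemma \ref{lem-F} (i) and (ii), we get
\begin{equation}\label{eq-occ}
\sum_{k=1}^n\la F_k\varphi(|\cdot|),g_k\ra\le C|\varphi|_*\la H_t,f\ra.
\end{equation}

With $g_k$ formed from $f=I_R$, and for $0<\alpha\le1$, set
\begin{gather*}
q_k=\frac{F_kg_k}{N(t,R)},\qquad\chi_j(y)=\exp\Big\{\frac34\Big(|y|-R+\frac35j\Big)\Big\},\\
{\cal E}(t,R,\alpha)=\sum_{j=0}^{n-1}\int q_{n-j}(y)\,\omega(y,\alpha\chi_j(y))\dd y.
\end{gather*}
Note that $g_{n-j}\le C\chi_j$ by \eqref{eq-g}. The function $q_k$ describes the ancestor of a typical particle beyond $R$ after its last visit to $D$. The quantity ${\cal E}$ will bound the chance that this line produces a second such particle.

\begin{lem}\label{lem-q}
The following hold uniformly in large $t$ and $0\le R\le2t/3$.
\begin{enumerate}
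\item[{\rm(i)}] $\int q_k\dd y\le C$ and $\int_{|y|\ge R-3j/4}q_{n-j}\dd y\le Ce^{-j/50}$. In particular, $\int q_k\dd y\to0$ as $t\to\infty$ for each fixed $k$.
\item[{\rm(ii)}] Under \eqref{eq-H}, ${\cal E}(t,R,\alpha)\to0$ as $\alpha\wedge R^{-1}\to0$.
\end{enumerate}
\end{lem}

\pf The first bound follows from \eqref{eq-dual} and $KF_{k-1}\le F_k$. Next, $F_{n-j}\le Ce^{-(1/2-\ve)j}H_t$, and \eqref{eq-tail} gives
$$\int_{|y|\ge R-3j/4}H_t(y)e^{-\frac34(R-|y|)_+}\dd y\le Ce^{\frac34(\frac14+\ve)j}N(t,R).$$
Together with \eqref{eq-g} for $a=3/4$, this bounds the second integral by $Ce^{(-1/32+3\ve)j}$. For fixed $k$ and $j=n-k$, its domain is eventually all of $\R^d$. This proves (i).

Let $\bar\eta(r)=\eta(r,e^r)+Ce^{-r}$, and fix an integer $J$. If $j\ge J$ and $|y|<R-3j/4$, then $\chi_j(y)\le e^{-j/10}$. Using \eqref{eq-omega} with $\log\ell=(|y|/2)\wedge(j/20)$, we obtain
$$\omega(y,\alpha\chi_j(y))\le\bar\eta(j/20)+\varphi_J(|y|),\qquad\varphi_J(r)=\bar\eta(r/2)\wedge\sup_z\omega(z,e^{-J/10}).$$
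By (i) and \eqref{eq-occ}, the terms of ${\cal E}$ with $j\ge J$ add up to at most
$$C\sum_{j\ge J}\big(e^{-j/50}+\bar\eta(j/20)\big)+C|\varphi_J|_*.$$
This tends to zero as $J\to\infty$, by \eqref{eq-H} and dominated convergence.

For fixed $j$, \eqref{eq-gauss} gives $q_{n-j}\le CH_te^{-c(R-|\cdot|)_+^2}/N(t,R)$. By \eqref{eq-tail}, its mass on $\{||y|-R|>M\}$ is uniformly small for large $M$. On the complement of this set, $\omega(y,\alpha\chi_j(y))\to0$ uniformly as $\alpha\wedge R^{-1}\to0$.\qed
\medskip

Let $X_0=\delta_x$, and for $k\ge1$ let $X_k$ be the counting measure of the particles in $D$ at time $k$. For $A\ge1$, set $\Omega_A=\{X_k(1)\le A\gamma_k\text{ for all }k\ge1\}$. If $X_k(1)\le A\gamma_k$ or $k=0$, then for $\phi\ge0$,
\begin{equation}\label{eq-X}
X_k(\Gamma\phi)\le CA\gamma_k\la e^{-c|\cdot|^2},\phi\ra\le CA\la F_{k+1}e^{-|\cdot|},\phi\ra.
\end{equation}

\begin{lem}\label{lem-mean}
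We have $\bP_x(\bigcup_A\Omega_A)=1$. For $t\ge2$ and $f\ge0$,
$$\bE_x[Z_t(f);\Omega_A]\le CA\la H_t,f\ra.$$
\end{lem}

\pf For each $j$, $\{\Pi_k(\phi_{k+j})\}_{k\ge0}$ is a martingale with values in $[0,1]$ and mean $1-\phi_j(x)$. Its limit is positive with probability at least $1-\phi_j(x)$. On that event $Z_k(\phi_{k+j})$ is bounded, so $X_k(1)=O(\gamma_k)$. Letting $j\to\infty$ gives the first claim.

By linearity and monotone convergence we may take $f\le1$. Assign each particle at time $t$ to the last $k<n$ for which its ancestor is counted by $X_k$. Given ${\cal G}_k$, the $f$-mass assigned to $k$ has mean $X_k(P_{(k)}g_{k+1})$. In the $k$th term, $k\geq 1$, replace $\Omega_A$ by the larger event $\{X_k(1)\le A\gamma_k\}\in{\cal G}_k$. Then apply \eqref{eq-X} and \eqref{eq-occ}.\qed

\begin{lem}\label{lem-lln}
Let $\zeta\ge0$ be a functional of the process started from one particle, with $\sup_y\bE_y[\zeta]<\infty$. Let $\zeta_k$ be the sum of its values on the subtrees rooted at the particles alive at time $k$. Then
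$$\zeta_k=Z_k(\bE_\cdot[\zeta;\zeta\le\gamma_k])+o(\gamma_k),\quad\text{$\bP_x$-a.s.}$$
\end{lem}

\pf Put $a_k=Z_k(\bE_\cdot[1\wedge(\zeta/\gamma_k)^2])$. By truncation and Chebyshev's inequality, the error exceeds $\delta\gamma_k$ with conditional probability at most $(1+\delta^{-2})a_k$, given ${\cal G}_k$. Since $\gamma_k$ grows geometrically, $\sum_k\gamma_k(1\wedge(\zeta/\gamma_k)^2)\le C\zeta$. Hence Lemma \ref{lem-mean} and \eqref{eq-F} give
$$\sum_{k\ge2}\bE_x[a_k;\Omega_A]\le CA\int e^{-3|y|/4}\bE_y[\zeta]\dd y<\infty.$$
The conditional Borel-Cantelli lemma completes the proof.\qed
\medskip

For $\delta\in(0,1/4)$, choose $\Delta\le\delta$ with $1/\Delta$ an integer, such that from any position, with probability at least $1-\delta$, a particle neither splits nor moves by more than $\delta$ within time $\Delta$. We then call the particle {\it quiet}, and we call the elements of $\Delta{\mathbb Z}$ {\it grid points}. By iteration, on any fixed time interval a particle stays unsplit and within a bounded distance with probability bounded below.

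\begin{lem}\label{lem-grid}
Almost surely, for all large grid points $t$, all grid points $R\in[0,t]$ and all $u\in[t,t+\Delta]$,
$$Z_u^{R-\delta}\ge(1-2\delta)Z_t^R-2\delta^{-2}\log t,\qquad Z_{t+\Delta}^{R-\delta}\ge(1-2\delta)Z_u^R-2\delta^{-2}\log t.$$
\end{lem}

\pf For an integer $l\ge2\delta^{-2}\log t$, stop at the first $u\in[t,t+\Delta]$ with $Z_u^R\ge l$. By Hoeffding's inequality, at least $(1-2\delta)l$ of these particles are then quiet, except with probability $e^{-2\delta^2l}$. These probabilities are summable over $l$, $R$ and $t$.\qed

\begin{lem}\label{lem-mtg}
Consider a sequence of martingales $Y_k=\pi_ke^{\xi_k}$, $0\le k\le n$, with respect to $\{{\cal G}_{t_k}\}$, along which $t\to\infty$. Suppose that $0\le\pi_k\le1$, and that $\xi_k$ is predictable and nondecreasing with $\xi_0=0$. Suppose also that, in probability, $\pi_k\to1$ and $\xi_k\to0$ for each fixed $k$, and $\xi_n\to\xi<\infty$. Then $\bE_x[\pi_n;\Lambda]\to\bE_x[e^{-\xi};\Lambda]$ for every event $\Lambda$.
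\end{lem}

\pf Let $\sigma$ be the first $k$ with $\xi_{k+1}>A$, or $n$ if there is none. The stopped martingale is bounded by $e^A$. For $\Lambda\in{\cal G}_k$, we get $\bE_x[Y_\sigma;\Lambda]=\bE_x[Y_{\sigma\wedge k};\Lambda]\to\bP_x(\Lambda)$. Hence $\bE_x[Y_\sigma Y]\to\bE_x[Y]$ for every integrable $Y$. Take $Y=\one_\Lambda\one_{\{\xi<A\}}e^{-\xi}$. On $\{\xi<A\}$ we have $Y_\sigma e^{-\xi}-\pi_n\to0$ in probability. It remains to let $A\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm-general}}

{\it Proof of} (i). For bounded $f\ge0$ and $s\in[1,2]$, Lemmas \ref{lem-lln} and \ref{lem-step} (iii) give
$$Z_{k+s}(f)=Z_k(P_sf)+o(\gamma_k+Z_k),\quad\text{a.s.}$$
Since $P1\le e^\ve+C\one_D$, it follows that $Z_{k+1}\le(e^\ve+o(1))Z_k+O(\gamma_k)$. Thus $Z_k=O(\gamma_k)$, and $Z_{k+s}(f)=Z_k(P_sf)+o(\gamma_k)$ for every fixed $s\ge1$.

The martingale $\Pi_k(\phi_k)$ converges, and $-\log\Pi_k(\phi_k)=cZ_k(h)/\gamma_k+o(1)$. So $W=\lim_kZ_k(h)/\gamma_k$ exists and is finite. By Lemma \ref{lem-h},
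\begin{equation}\label{eq-local}
Z_{k+s}(f)/\gamma_k\to e^{s/2}W\la h,f\ra\quad\text{a.s.}\qquad(s\ge0).
\end{equation}
As $M_\infty=W\lim_ke^{-k/2}\gamma_k$, in the nondegenerate case we have $\gamma_k=e^{k/2}$ and $W=M_\infty$.

On $\{W=0\}$ we have $\Pi_k(\phi_{k+j})\to1$, so $\bP_y(W>0)\ge\phi_j(y)$ for every $j$. Hence $\bP_y(W>0)$ is bounded below on compact sets. Given a compact set, let $\sigma_k$ be the first time after $k$ at which it is occupied. On $\{\sigma_k<\infty\}$, keeping one particle quiet until the next integer time shows that $\bP_x(W>0\mid{\cal G}_{\sigma_k})\ge c$. L\'evy's zero-one law gives $S\subset\{W>0\}$ a.s. The reverse inclusion follows from \eqref{eq-local}.\qed
\medskip

By \eqref{eq-local}, $X_k/\gamma_k\to Wh\one_D\dd y$ weakly, a.s. The kernel $p_s^\nu$ is continuous and satisfies \eqref{eq-gauss}. So there is a.s.\ a sequence $\delta_k\to0$ such that for all $\phi\ge0$ and $s\in[1,2]$,
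\begin{equation}\label{eq-source}
|X_k(P_s\phi)-W\gamma_k\la h\one_D,P_s\phi\ra|\le\delta_k\gamma_k\la e^{-c|\cdot|^2},\phi\ra.
\end{equation}

{\it Proof of} (ii). Keeping a particle quiet after time $\tau_R$ shows that
\begin{equation}\label{eq-hit}
\bP_y(\tau_R\le2)\le CP_2I_{R-C}(y)\le Ce^{-c(R-|y|)_+^2}.
\end{equation}
By Lemma \ref{lem-mean} and \eqref{eq-rough},
$$\bE_x\Big[\bP_x\Big(\sup_{n\le u\le n+1}L_u\ge R\Bigm|{\cal G}_n\Big);\Omega_A\Big]\le CAN(n,R).$$
For nondecreasing $R(t)$, the series $\sum_nN(n,R(n))$ and the integral $\int^\infty N(t,R(t))\dd t$ converge together, because $H_t\asymp F_{[t]}\asymp F_{[t]+1}$. The conditional Borel-Cantelli lemma therefore proves the convergent half of Theorem \ref{thm-main} (i), without \eqref{eq-H}. By \eqref{eq-rough}, this covers $R(t)=\delta t$ with $\delta>1/2$.

Let $0\le\delta<1/2$. By Lemma \ref{lem-mean} and Markov's inequality, a.s.\ $Z_t^R\le t^3N(t,R)$ for all large grid points $t$ and all grid points $R\in[0,t]$. Lemma \ref{lem-grid} and \eqref{eq-rough} give the upper bound in \eqref{eq-first}.

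For the lower bound we follow the idea of \cite{BH14,S18}. On $S$, there are $e^{k/2+o(n)}$ particles in $D$ at time $k=[(1-\delta)n]$. For fixed $T$, a particle far enough from the origin stays unsplit for time $T$ and increases its norm by at least $T$, with probability at least $\Phi(-\sqrt T)/2=e^{-T/2-o(T)}$. We iterate this and let $T\to\infty$. Each of our particles then stays unsplit, and beyond radius $\delta(n+1)$ during $[n,n+1]$, with probability at least $e^{-\delta n/2-o(n)}$. These events are conditionally independent. By Chebyshev's inequality and the Borel-Cantelli lemma, at least $e^{(1/2-\delta)n-o(n)}$ of them occur for all large $n$.\qed
\medskip

{\it Proof of} (iii). Define $t(R)=\inf\{t\mid\bP_0(\tau_R>t)\le\bE_0[e^{-W}]\}$. Since $\bP_0(S^c)<\bE_0[e^{-W}]<1$, part (ii) gives $t(R)\sim2R$.

Let $t,R\to\infty$ with $t\le5R/2$. For a particle at $y$ at time $k<n$, let $v_k(y)$ be the probability that some line of its descendants reaches $\{|z|\ge R\}$ by time $t$, without first being in $D$ at one of the times $k+1,\dots,n-1$. In this proof only, put $u_k=\one_{D^c}v_k$ for $1\le k<n$, and $u_0=u_n=0$. By \eqref{eq-hit},
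$$0\le v_k-V_{(k)}u_{k+1}\le Ce^{-c(R-|\cdot|)_+^2}.$$
Hence \eqref{eq-K} with $a=3/4$ gives $v_k(y)\le Ce^{-R/25+3|y|/4}$. By the branching property, $\pi_ke^{\xi_k}$ is a martingale, where
$$\pi_k=\one_{\{\tau_R>t_k\}}\Pi_{t_k}(u_k),\qquad\xi_k=\sum_{i<k}X_i(-\log(1-v_i)).$$
Lemma \ref{lem-step} (ii) and \eqref{eq-source} show that $\xi_n=W\Theta+o(1+\Theta')$ a.s., where for some $c_0>0$,
$$\Theta=\sum_{k=0}^{n-2}\gamma_k\la h\one_D,Pu_{k+1}\ra,\qquad\Theta'=\sum_{k=0}^{n-2}\gamma_k\la e^{-c_0|\cdot|^2},u_{k+1}\ra.$$

We claim that $\Theta'\le C\Theta+o(1)$. Considering an unsplit particle gives $u_i\ge\one_{D^c}p_1^{-\mu}u_{i+1}$ for $i\ge1$. Fix an integer $J\ge2/c_0$. Join $D$ to a point $y\notin D$ through $J$ unit balls outside $D$, spaced $|y|/J$ apart along a ray. The lower bound in \eqref{eq-gauss} then yields $\la h\one_D,Pu_{k+1-J}\ra\ge c\la e^{-2|\cdot|^2/J},u_{k+1}\ra$ for $k\ge J$. The terms with $k<J$ tend to zero, so the claim follows.

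Now fix $M>0$, take $t=t(R)-M$, and pass to a subsequence along which $\Theta\to\theta\in[0,\infty]$. If $\theta=\infty$, then $\xi_n\to\infty$ on $S$. The martingale property then gives $\limsup\bP_0(\tau_R>t)\le\bP_0(S^c)$, contrary to the definition of $t(R)$. So $\theta<\infty$, and Lemma \ref{lem-mtg} gives $\bP_x(\tau_R>t)\to\bE_x[e^{-\theta W}]$ for every $x$. By the branching property at time $s\ge0$ and \eqref{eq-local},
$$\bP_x(\tau_R>t+s)\to\bE_x\Big[\prod_i\bE_{\bB_s^i}[e^{-\theta W}]\Big]=\bE_x\big[\exp(-\theta e^{s/2}W)\big].$$
Taking $x=0$ and $s$ on either side of $M$ identifies $\theta=e^{-M/2}$. Since $M$ and the subsequence were arbitrary, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm-main}}\label{subsect-main}

We now assume \eqref{eq-H}. For $0\le f\le1$, define
$$\Sigma_t(f)=\sum_{k<n}X_k(P_{(k)}g_{k+1}),\qquad U_t(f)=\sum_{k<n}X_k(V_{(k)}u_{k+1}).$$
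The branching property gives
\begin{equation}\label{eq-product}
\bE_x[\Pi_{t_{k+1}}(u_{k+1})\mid{\cal G}_k]=\Pi_k(u_k)\exp\{X_k(\log(1-V_{(k)}u_{k+1}))\}.
\end{equation}
Since $\log(1-v)\le-v$, it follows that
\begin{equation}\label{eq-super}
\bE_x\big[\Pi_t(f)e^{U_t(f)}\big]\le1.
\end{equation}

\begin{lem}\label{lem-comp}
Uniformly in $0\le R\le2t/3$, $0<\alpha\le1$ and $0\le f\le\alpha I_R$, we have a.s.\ as $t\to\infty$,
$$\Sigma_t(f)=W\la H_t,f\ra+o(\alpha N(t,R)).$$
Moreover, on $\Omega_A$,
$$0\le\Sigma_t(f)-U_t(f)\le CA\alpha N(t,R)\,{\cal E}(t,R,\alpha).$$
\end{lem}

\pf The recursion in \eqref{eq-N} gives
$$\la H_t,f\ra=\sum_{k<n}\gamma_k\la h\one_D,P_{(k)}g_{k+1}\ra+\la F_0\one_{D^c},Pg_1\ra.$$
By \eqref{eq-source},
$$\frac{|\Sigma_t(f)-W\la H_t,f\ra|}{\alpha N(t,R)}\le C\sum_{k<n}\delta_k\la q_{k+1},e^{-|\cdot|}\ra+CW\int q_1\dd y.$$
The weights $\la q_{k+1},e^{-|\cdot|}\ra$ have a bounded sum by \eqref{eq-occ}, and each of them tends to zero by Lemma \ref{lem-q}. This proves the first assertion.

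Suppose that $w_n=0$ and $0\le w_k\le Kw_{k+1}+\one_{D^c}e_k$ for $1\le k<n$, with $e_k\ge0$. Then $w_k\le\sum_{i\ge k}K^{i-k}(\one_{D^c}e_i)$. By \eqref{eq-X}, \eqref{eq-dual} and Lemma \ref{lem-F} (ii), we have on $\Omega_A$
\begin{equation}\label{eq-error}
\sum_{k<n}X_k(Pw_{k+1})\le CA\sum_{k=1}^{n-1}\la F_k,e_k\ra.
\end{equation}
Take $w_k=g_k-u_k$ and $e_k=P_{(k)}u_{k+1}-V_{(k)}u_{k+1}$. Then $\Sigma_t(f)-U_t(f)=\sum_{k<n}X_k(Pw_{k+1}+e_k)$. Lemma \ref{lem-step} gives $e_k\le C\Gamma(g_{k+1}\omega(\cdot,\alpha\chi_{n-k-1}))$. The second assertion now follows from \eqref{eq-error}, \eqref{eq-X} and $\Gamma F_k\le CF_{k+1}$.\qed
\medskip

{\it Proof of} (ii) {\it and} (iii). Consider a sequence $t\to\infty$, with $R$, $\alpha$ and $f$ as in Lemma \ref{lem-comp}, such that $\alpha N(t,R)$ is bounded and $\la H_t,f\ra\to\theta$. Then $\alpha\wedge R^{-1}\to0$, so $U_t(f)\to\theta W$ a.s.\ by Lemmas \ref{lem-q} and \ref{lem-comp}. On $D\cup\{x\}$,
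$$V_{(k)}u_{k+1}\le C\gamma_k^{-1}\la F_{k+1},g_{k+1}\ra\le C\gamma_k^{-1}\int q_{k+1}\dd y,$$
which tends to zero uniformly in $k$. For fixed $k$, also $\bE_x[Z_k(u_k)]\le C\la F_k,g_k\ra\to0$. By \eqref{eq-product}, Lemma \ref{lem-mtg} applies with $\pi_k=\Pi_{t_k}(u_k)$ and $\xi_k=-\sum_{i<k}X_i(\log(1-V_{(i)}u_{i+1}))$. It gives
$$\bE_x[\Pi_t(f);\Lambda]\to\bE_x[e^{-\theta W};\Lambda].$$
The case $\alpha=1$ proves (ii), by passing to subsequences.

If $N=N(t,R)\to\infty$, take $f=(1-e^{-\theta/N})I_R$. Then $\exp(-\theta Z_t^R/N)\to e^{-\theta W}$ weakly in $L^2(\bP_x)$. The cases $\theta=1$ and $\theta=2$ together give strong convergence for $\theta=1$. This proves (iii).\qed
\medskip

{\it Proof of} (i). Only the divergent half remains. For $n\ge n_0$, with $n_0$ large, put $R_n=R(n)\vee m(n)$ and $N_n=N(n,R_n)\le1$. Then $\sum_nN_n=\infty$.

We first select a regular set of times. Call $n$ good if $N_{n'}\le e^{|n-n'|/20}N_n$ for all $n'\ge n_0$. For any $n$, a maximizer $n'$ of $N_{n'}e^{-|n-n'|/20}$ is good and satisfies $N_n\le N_{n'}e^{-|n-n'|/20}$. Hence the sum of $N_n$ over good $n$ diverges. Given an integer $T$, it still diverges over a set $I$ of good $n$ which lie in one residue class modulo $T$ and satisfy $N_n\ge n^{-2}$. For $n<n'$ in $I$, Proposition \ref{prop-N} gives
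$$\log(N_{n'}/N_n)=\frac{n'-n}2-(R_{n'}-R_n)+o(n'-n+|R_{n'}-R_n|)\qquad(n\to\infty).$$
After removing finitely many elements of $I$, we therefore have $R_n\le2n/3$ and
\begin{equation}\label{eq-slope}
\tfrac25(n'-n)\le R_{n'}-R_n\le\tfrac35(n'-n)\qquad(n<n'\text{ in }I).
\end{equation}

Let $J\subset I$ be finite. Put $f_k=I_{R_k}$ for $k\in J$, and $f_k=0$ otherwise. Starting from zero at time $\max J+1$, define backward
$$g_k=f_k+Kg_{k+1},\qquad u_k=f_k\vee(\one_{D^c}Vu_{k+1}),$$
and let $U=\sum_kX_k(Vu_{k+1})$. The argument for \eqref{eq-super} gives
\begin{equation}\label{eq-nohit}
\bE_x\big[e^U;Z_k^{R_k}=0\text{ for all }k\in J\big]\le1.
\end{equation}
We mark by a superscript $(n)$ the objects attached to $(t,R)=(n,R_n)$. Then $g_k=\sum_{n\in J,n\ge k}g_k^{(n)}$. By Lemma \ref{lem-comp}, $\sum_kX_k(Pg_{k+1})=(W+o(1))\sum_{n\in J}N_n$ as $\min J\to\infty$.

For $n,n'\in J$ with $n,n'\ge k$, \eqref{eq-slope} gives $R_{n'}\ge R_n-\frac35(n-k)+\frac25(n'-k)$. We sum \eqref{eq-g} with $a=3/4$ over $n'$, and use $\frac9{32}+\ve<\frac3{10}$. This gives $g_k\le C\chi_{n-k}^{(n)}$ for every such $n$. By Lemma \ref{lem-step},
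$$e_k:=Pu_{k+1}-Vu_{k+1}\le C\sum_{n\in J,n>k}\Gamma\big(g_{k+1}^{(n)}\,\omega(\cdot,\chi_{n-k-1}^{(n)})\big).$$
The difference $w_k=g_k-u_k$ satisfies $0\le w_k\le Kw_{k+1}+\one_{D^c}e_k+f_kKg_{k+1}$. By \eqref{eq-slope} and Lemma \ref{lem-q} (i),
$$\sum_k\la F_k,f_kKg_{k+1}\ra=\sum_{k,n\in J,\,k<n}N_n\int_{|y|\ge R_k}q_k^{(n)}\dd y\le Ce^{-T/50}\sum_{n\in J}N_n.$$
As in Lemma \ref{lem-comp}, \eqref{eq-error} and Lemma \ref{lem-q} (ii) now show that on $\Omega_A$,
$$U\ge\big(W-o(1)-CAe^{-T/50}\big)\sum_{n\in J}N_n,$$
with $C$ independent of $T$. Choose $T$ with $CAe^{-T/50}<1/(2A)$, and let both $\min J$ and $\sum_{n\in J}N_n$ tend to infinity. Then $U\to\infty$ on $\Omega_A\cap\{W\ge1/A\}$. By \eqref{eq-nohit}, $Z_n^{R_n}\ge1$ infinitely often, a.s.\ on this event. It remains to let $A\to\infty$.\qed
\medskip

{\it Proof of} (iv). We may decrease $\ve$. Indeed, let $N'$ be constructed from the same $\phi_k$ with a smaller $\ve$, so that $W$ is unchanged. If $N\to\infty$ along a sequence of $(t,R)$, then $N'\to\infty$ by (iii) and Lemma \ref{lem-mean}, and hence $N'/N\to1$ by (iii). So we put $a=1/(16+8/\beta)$ and assume that $\ve\le a/12$.

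By Lemma \ref{lem-grid}, Proposition \ref{prop-N} and \eqref{eq-rough}, it suffices to prove uniform convergence on each fixed grid, in the range $N=N(t,R)\ge b(t-1)^8/4$.

By \eqref{eq-super} and the Borel-Cantelli lemma, for fixed $\alpha\in(0,1)$ we have eventually
$$-\log(1-\alpha)Z_t^R\ge U_t(\alpha I_R)-3\log t$$
throughout this range. We apply Lemmas \ref{lem-comp} and \ref{lem-q} (ii) and let $\alpha\to0$. This gives $Z_t^R\ge(W-o(1))N$ uniformly.

We turn to the upper bound, with $f=I_R$. By (i) and \eqref{eq-m}, a.s.\ for large $t$ and all $k\le n$, the particles at time $t_k$ lie in $\{|y|\le m(t_k)+3\log t\}$. We have $m(t)-m(t_k)\ge(n-k)/3-C$, and $R\ge m(t)-2\log N-C$ by \eqref{eq-tail}. Hence on this set, $|y|-R\le(2+1/\beta)\log N-(n-k)/3+C$, and \eqref{eq-g} gives
\begin{equation}\label{eq-influence}
g_k(y)\le CN^{1/8}e^{-c(n-k)}.
\end{equation}

Call a particle at time $t_{k+1}$ {\it ordinary} if its line has no splitting into $b(k)$ or more particles after time $k$, and its ancestor at time $k$ has at most $b(k)^2$ descendants with this property. Call it {\it exceptional} otherwise. Consider the contribution to $Z_{t_{k+1}}(g_{k+1})$ of the ordinary particles in the set above. Given ${\cal G}_k$, it is a sum of independent variables with values in $[0,\beta_k]$, where $\beta_k=CN^{3/8}e^{-c(n-k)}$ by \eqref{eq-influence}. Its mean is at most $Z_k(g_k)+X_k(P_{(k)}g_{k+1})$.

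Let $\theta_k=N^{-1/4}e^{-c(n-k)/2}$. By the exponential Chebyshev inequality with parameter $\theta_k/\beta_k$, this sum exceeds $1+\theta_k$ times its mean by $4\beta_k\theta_k^{-1}\log t$ with probability at most $t^{-4}$. These probabilities are summable over $k$, $R$ and $t$. Iterating in $k$, we obtain a.s.\ and uniformly in $R$,
\begin{equation}\label{eq-upper}
Z_t^R\le(1+o(1))\big(\Sigma_t(I_R)+\Xi+O(N^{5/8}\log t)\big).
\end{equation}
Here $\Xi$ is the sum over $k<n$ of the $g_{k+1}$-mass of the exceptional particles. By Lemma \ref{lem-comp}, it remains to show that $\Xi=o(N)$.

Put $\psi_k(y)=(1+|y|)^2/F_k(y)$ and $\alpha_k=\sup_yq_{k+1}(y)(1+|y|)^{-2}$, so that $g_{k+1}\le N\alpha_k\psi_k$. Lemma \ref{lem-F} (i) gives $q_k\le C\Gamma q_{k+1}$ and $q_n\le C$. So $\sum_k\alpha_k\le C$ by \eqref{eq-occ}, and $\alpha_k\to0$ for fixed $k$ by Lemma \ref{lem-q}. On a fixed grid, the step length $s=t_{k+1}-k$ takes finitely many values. It therefore suffices to show, for fixed $s$, that the $\psi_k$-mass of the exceptional particles at time $k+s$ tends to zero a.s. By Theorem \ref{thm-general} (ii), we may assume that these particles and their ancestors at time $k$ lie in $\{|y|\le k\}$.

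First consider families that are too large. Let $Z_r'$ count the particles whose lines have no splitting into $\ell$ or more particles. For $v>0$, the function $w_r(y)=\bE_y[(1+v)^{Z_r'}]-1$ is the minimal nonnegative solution of
$$w_r(y)=E_y\Big[ve^{-A_r^\mu}+\int_0^re^{-A_u^\mu}\sum_{i<\ell}p_i(B_u)\big((1+w_{r-u}(B_u))^i-1\big)\dd A_u^\mu\Big].$$
We have $(1+w)^i-1\le2iw$ when $iw\le1$. So for $v=c/\ell$ with $c$ small, $vE_y[e^{2A_r^\rho}]$ is a supersolution on $[0,2]$. It follows that $\bE_y[Z_s';Z_s'>\ell^2]\le Ce^{-c\ell}$. By the Schwarz inequality and Lemma \ref{lem-F} (i), the $\psi_k$-mass of the families in question has conditional mean at most $Ce^{-cb(k)}Z_k(\psi_k\one_{\{|y|\le k\}})$. By Lemma \ref{lem-mean}, these conditional means are a.s.\ summable, and hence so are the masses.

Next consider large litters. By \eqref{eq-split} and Lemma \ref{lem-step} (i), the descendants of a particle at $z$ whose lines have a splitting into $\ell$ or more particles have mean density at most $Ce^{-c|z-y|^2}\|\mu_\ell\|_y$. For $\ell=b(k)$ and $2\log k\le|y|\le k$, \eqref{eq-omega} and \eqref{eq-b} give $\|\mu_\ell\|_y=O(k^{-p})$ for every $p$. The mass in this region is a.s.\ summable, as before.

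In the region $|y|<2\log k$, we use $\psi_k(y)\le Ce^{2|y|}/\gamma_k$. For fixed $\ell$ and large $k$, we have there $b(k)\ge\ell\vee b(e^{|y|/2})$. Let $\zeta$ be the sum of $e^{2|y|}$ over the positions $y$ of those particles at time $s$ whose lines have a splitting into $\ell\vee b(e^{|y|/2})$ or more particles. The remaining mass is at most $C\zeta_k/\gamma_k$, and Lemma \ref{lem-lln} gives
$$\limsup_{k\to\infty}\frac{\zeta_k}{\gamma_k}\le\sup_k\frac{Z_k}{\gamma_k}\cdot\sup_z\bE_z[\zeta],\qquad\sup_z\bE_z[\zeta]\le C\int e^{2|y|}\big\|\mu_{\ell\vee b(e^{|y|/2})}\big\|_y\dd y.$$
By \eqref{eq-omega} and \eqref{eq-b}, the integrand is at most $Ce^{-|y|}$. So the integral tends to zero as $\ell\to\infty$. Hence $\Xi=o(N)$, and \eqref{eq-upper} completes the proof.\qed
\medskip

{\it Proof of Corollary {\rm\ref{cor-max}}}. The assertions on distributions follow from Theorem \ref{thm-main} (ii) and Proposition \ref{prop-N}. The function $m(t)+a\log t$ differs by $o(1)$ from its running maximum. So Theorem \ref{thm-main} (i) and \eqref{eq-m} give the first half of \eqref{eq-fluct}. The second half follows from \eqref{eq-lower-class} and \eqref{eq-m}. It remains to prove \eqref{eq-lower-class}.

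Fix $\theta>0$. For a large grid point $t$, define $R$ by $N(t,R)=\theta\log t$, and let $f=(1-\delta)I_R$. Let $\Lambda_t$ be the event that $L_u<R-\delta$ for some $u\in[t,t+\Delta]$. On $\Lambda_t$ no particle counted by $Z_t^R$ is quiet, so $\bP_x(\Lambda_t\mid{\cal G}_t)\le\Pi_t(f)$. Hence $\bE_x[e^{U_t(f)};\Lambda_t]\le1$ by \eqref{eq-super}. By Lemmas \ref{lem-comp} and \ref{lem-q}, $U_t(f)/\log t\to(1-\delta)\theta W$ a.s. So only finitely many $\Lambda_t$ occur on $\{(1-\delta)\theta W>1\}$, and there $\limsup_uN(u,L_u)/\log u\le e^{2\delta}\theta$. Using rational $\theta$ and $\delta\to0$ gives the upper bound.

For the lower bound, fix $\theta>0$ and an integer $T$. For large $k\in T{\mathbb N}$, define $R$ by $N(k+T,R)=\theta\log k$. Then
$$\bP_x(L_{k+T}<R\mid{\cal G}_k)=e^{-Z_k(\psi)},\qquad\psi=-\log(1-V_TI_R).$$
Write $z=|y|-R$. As $k\to\infty$, $\psi(y)$ tends to $-\log\Phi(-z/\sqrt T)$, uniformly for bounded $z$. Applying \eqref{eq-gauss} to $\nu$ and $-\mu$ gives $\psi(y)\le Ce^{-cz^2}$ for $z\le0$ and $\psi(y)\le C(1+z^2)$ for $z\ge0$. We approximate $\psi$ by radial step functions, apply Theorem \ref{thm-main} (iii) to them, and bound the error by Lemma \ref{lem-mean} and \eqref{eq-tail}. This gives, in probability,
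$$\frac{Z_k(\psi)}{\log k}\to\theta Wj_T,\qquad j_T=-e^{-T/2}\int_\R e^{-z}\log\Phi(-z/\sqrt T)\dd z.$$
We have $\int e^{-z}\Phi(z/\sqrt T)\dd z=e^{T/2}$, and $-\log(1-v)=v+O(v^2)$ for $v\le1/2$. Hence $j_T=1+O(\sqrt Te^{-T/4})$.

On $\{\theta Wj_T<1\}$, the indicator of $\{Z_k(\psi)\le\log k\}$ tends to one in probability. So $\sum_ke^{-Z_k(\psi)}=\infty$ a.s.\ on this event. By L\'evy's conditional Borel-Cantelli lemma, $L_{k+T}<R$ infinitely often there, and then $N(k+T,L_{k+T})\ge\theta\log k$. Using rational $\theta$ and $T\to\infty$ completes the proof.\qed

\appendix
\section{Appendix}\label{appendix}

\subsection{Proof of Proposition \ref{prop-optimal}}

Here we do not normalize $\kappa$. We may assume that $\eta_0(r)\to0$, since $\eta_0(r)\wedge r^{-1}$ is also nonintegrable by Cauchy's condensation test. Put $R_0=1$. For $i\ge1$, choose $a_i>i$ and $R_i$ so that
$$\frac14\int_i^{a_i}\eta_0(3u)\dd u\ge2R_{i-1}+i,\qquad R_i=R_{i-1}+10a_i.$$
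The $i$th block consists of the points with $|y|=R_i-u$, $i\le u\le a_i$. At such a point, put $v(y)=\eta_0(3u)/4$ and $n(y)=\lceil e^{2u}\rceil$. Outside the blocks, put $v=0$ and $n=2$. A particle splitting at $y$ has exactly $n(y)$ children, and
$$\mu=\delta_0+\frac{v(y)}{n(y)-1}\dd y,\qquad\text{so that}\quad\nu=\delta_0+v(y)\dd y.$$
Then \eqref{eq-A} holds, and $1\le\kappa^2\le3/2$. In a block, $n(y)\ge e^r$ implies $3u\ge r$. Hence $\eta(r,e^r)\le\eta_0(r)$ for $r>0$.

The ground state is even. On $(0,\infty)$, the function $w=-h'/h$ solves $w'=w^2-\kappa^2+2v$. Since $w$ does not blow up and $h\in L^2$, we have $1/2\le w\le\kappa$. In particular $nh^2$ is bounded, so \eqref{eq-L2} holds. Integrating $2v\le w'+2\kappa(\kappa-w)$ gives
$$h(R_i)\ge c\exp\Big(-\kappa R_i+\frac1\kappa\int_0^{R_i}v\dd y\Big)\ge ce^{-\kappa(R_i-R_{i-1})+i/\kappa}.$$
Define $s_i$ by $m(s_i)=R_i$. Then $s_i$ increases to infinity, and $e^{-\lambda s_i}\le C/h(R_i)$ because $w\le\kappa$.

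By \eqref{eq-gauss} and $P_rh=e^{-\lambda r}h$, we have $p_r^\nu(0,y)\le Ce^{-\lambda r}h(y)$ for $|y|\ge1$ and $r>0$. By \eqref{eq-split}, the mean number of splittings in the $l$th block before time $s_l$ is at most $C\int_l^\infty e^{(\kappa-2)u}\dd u$. Summing over $l\ge i$, we see that with probability tending to one, no splitting occurs outside $[-R_{i-1},R_{i-1}]$ before time $s_i$.

Let $\nu'$ be the restriction of $\nu$ to this interval, and $\sigma$ the Brownian hitting time of the interval. The particles whose lines have no splitting outside it have mean density at most $p_t^{\nu'}(0,y)$. By symmetry and the strong Markov property, for $|y|>R_{i-1}$,
$$p_t^{\nu'}(0,y)=E_y\big[p_{t-\sigma}^{\nu'}(B_\sigma,0);\sigma<t\big]\le Ce^{-\lambda t}E_y[e^{\lambda\sigma}]=Ce^{-\lambda t-\kappa(|y|-R_{i-1})}.$$
So the mean number of such particles in $\{|y|\ge R_i\}$ at time $s_i$ is at most $Ce^{-i/\kappa}$. Therefore $\bP_0(L_{s_i}\ge m(s_i))\to0$.\qed

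\end{document}
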